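\documentclass[11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theor]{Remark}

\newcommand{\ms}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\kiss}{Kiss}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PSL}{PSL}

\title[Traces and kissing numbers]{Traces and kissing numbers\\of finite area hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fanoni and Parlier that a finite area hyperbolic surface of genus $g\geq 1$ with $n$ cusps has at most $C(g+n)g/\log(g+1)$ systoles. Both the length and the number of systoles are bounded by elementary computations with $2\times 2$ matrices, without classifying systoles by topological type. One can take $C=500$.
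\end{abstract}

\maketitle

\section{Introduction}

The kissing number of a Euclidean lattice counts its shortest nonzero vectors. Its counterpart for a hyperbolic surface $S$, introduced by Schmutz Schaller, is the number $\kiss(S)$ of \emph{systoles}, that is, of unoriented closed geodesics of minimal length $\sys(S)$. One would like to know how large these two quantities can be on $\ms_{g,n}$, the moduli space of complete orientable finite area hyperbolic surfaces of genus $g$ with $n$ cusps.

Arithmetic surfaces show that both can be large. Buser and Sarnak \cite{BS} found closed surfaces with systole length about $\frac43\log g$, and Schmutz Schaller \cite{Sch97} found surfaces with at least $g^{4/3-\varepsilon}$ systoles.

In the other direction, Parlier \cite{Par} showed that a closed surface has at most a constant times $g^2/\log g$ systoles. Fortier Bourque and Petri \cite{FBP} later gave a proof by the Selberg trace formula, which applies to closed hyperbolic manifolds of any dimension. Surfaces with cusps were treated by Fanoni and Parlier \cite{FP}. Their estimate has been sharpened for punctured tori by J\"org \cite{Jorg}, but in general signature we know of no proof other than theirs. The purpose of this article is to give a simpler one.

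\begin{theor}[Fanoni--Parlier]\label{thm:main}
If $g\geq 1$ and $S\in\ms_{g,n}$, then
$$\kiss(S)\leq 500\,(g+n)\frac{g}{\log(g+1)}.$$
\end{theor}

The constant in \cite{FP} is $2\times 10^4$. As in that paper, the theorem comes from two estimates, and we prove both from scratch. The first is a length bound which does not involve $n$ (compare \cite[Theorem 1.2]{FP}).

\begin{theor}\label{thm:length}
If $g\geq 1$ and $S\in\ms_{g,n}$, then
$$\sys(S)\leq 4\arcsinh(\pi\sqrt g)<2\log g+7.5.$$
\end{theor}

The second bounds the number of systoles in terms of their length.

\begin{theor}\label{thm:count}
If $S\in\ms_{g,n}$ and $\ell=\sys(S)$, then
$$\kiss(S)\leq 45\,(2g-2+n)\frac{\cosh^2(\ell/4)}{\ell}.$$
\end{theor}

Since $\cosh^2(\ell/4)\leq e^{\ell/2}$, this implies \cite[Theorem 1.4]{FP}, and the separate term for the cusps which appears there is not needed.

The plan of counting the systoles that pass within about $e^{-\ell/4}$ of a point, and then summing over the surface, is Parlier's \cite{Par}. Cusps obstruct his argument in two ways: systoles may cross twice, and disjoint systoles may be very close to each other. Fanoni and Parlier therefore determine how systoles can intersect, divide them into three families, and count each family by a different geometric argument. They also use Schmutz Schaller's sharp length bound \cite{Sch94} and a length bound for one-holed tori.

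Here a single observation (Proposition \ref{prop:three}) takes the place of that analysis. If two matrices representing systoles are close, their difference has determinant exactly $4$, and this cannot hold for all three pairs in a triple. So Parlier's plan goes through for all systoles at once, at the cost of a factor $2$. For the length bound we compare areas of horoballs with the area of the surface, as in \cite{Sch94,Adams,FP}. The size of the horoballs is estimated by multiplying a matrix by powers of a parabolic, a known device for finding short geodesics (see \cite{Adams,AR,LL}). We neither use nor reprove the results of \cite{FP} on intersections of systoles.

Section \ref{sec:length} fixes notation and proves Theorem \ref{thm:length}. Section \ref{sec:separation} contains the observation about triples, and Section \ref{sec:kiss} deduces Theorems \ref{thm:count} and \ref{thm:main}.

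\section{Bounding the length of a systole}\label{sec:length}

Write $S=\Gamma\backslash\Hyp$, where $\Hyp$ is the upper half-plane and $\Gamma<\PSL_2(\R)$ is discrete and torsion free, and let $G$ be the preimage of $\Gamma$ in $\SL_2(\R)$. We use the following textbook facts \cite{Beardon,Buser}. The area of $S$ is $2\pi(2g-2+n)$. The cusps of $S$ correspond to the $\Gamma$-orbits of parabolic fixed points. The stabilizer in $\Gamma$ of such a point is generated by one parabolic element, and in particular contains no hyperbolic element. A hyperbolic element with translation length $t$ has trace $\pm2\cosh(t/2)$.

Throughout, we set
$$\ell=\sys(S),\qquad \tau=2\cosh(\ell/2)-2=4\sinh^2(\ell/4).$$
As $G$ has no elliptic elements and no hyperbolic elements of translation length less than $\ell$, its traces have a gap:
\begin{equation}\label{eq:gap}
\text{if $A\in G$ and $|\tr A|<2+\tau$, then $\tr A=\pm2$.}
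\end{equation}

The first consequence is a version of Shimizu's lemma. Let $P=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:entry}
Suppose that $P\in G$. If $A\in G$ has lower left entry $c\neq0$, then $|c|\geq\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:gap}, the arithmetic progression $\tr(P^kA)=\tr A+kc$, $k\in\Z$, misses the interval $(2,2+\tau)$.
\end{proof}

\begin{lemma}\label{lem:area}
We have $\area(S)\geq\tau$ and $\area(S)\geq n\sqrt\tau$.
\end{lemma}

\begin{proof}
If $n=0$, then $S$ contains an embedded open disk of radius $\ell/2$, whose area is $\pi\tau$.

If $n\geq1$, choose a parabolic fixed point, and conjugate so that it is $\infty$ and its stabilizer is generated by $P$. Let $H_t=\{\im z>1/t\}$, so that $\langle P\rangle\backslash H_t$ has area $t$. If $M\in\SL_2(\R)$ has lower left entry $m\neq0$, then $\im(Mz)\leq 1/(m^2\im z)$. Hence
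\begin{equation}\label{eq:horoball}
M(H_t)\cap H_t=\emptyset\quad\text{whenever } |m|\geq t.
\end{equation}
By Lemma \ref{lem:entry}, this applies with $t=\tau$ to every $M\in G$ not fixing $\infty$. So $\langle P\rangle\backslash H_\tau$ embeds in $S$, which gives the first inequality.

For the second, attach to each parabolic fixed point the open horoball whose quotient by the stabilizer has area $\sqrt\tau$. This family is $\Gamma$-invariant, and its member at $\infty$ is $H_{\sqrt\tau}$. Any other member is $M(H_{\sqrt\tau})$, where $M\in\SL_2(\R)$ is such that $MPM^{-1}\in G$ generates the stabilizer of $M(\infty)\neq\infty$. The lower left entry of $MPM^{-1}$ is $-m^2$, so $|m|\geq\sqrt\tau$ by Lemma \ref{lem:entry}, and the two horoballs are disjoint by \eqref{eq:horoball}. Since the point placed at $\infty$ was arbitrary, the horoballs are pairwise disjoint. They project to $n$ disjoint regions of $S$, each of area $\sqrt\tau$.
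\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Let $x=\sqrt\tau=2\sinh(\ell/4)$ and suppose that $x>2\pi\sqrt g$. In particular $x>2\pi$, and the two inequalities of Lemma \ref{lem:area} give
$$4\pi(g-1)=\area(S)-2\pi n\geq\area(S)\Big(1-\frac{2\pi}{x}\Big)\geq x(x-2\pi)>4\pi^2(g-\sqrt g).$$
This is impossible, since $g-\sqrt g\geq (g-1)/2\geq 0$. Thus
$$\ell\leq4\arcsinh(\pi\sqrt g)\leq 2\log g+4\arcsinh(\pi)<2\log g+7.5.\qedhere$$
\end{proof}

\section{Separation properties of systoles}\label{sec:separation}

We represent systoles by the matrices in
$$\Sigma=\{A\in G \mid \tr A=2+\tau\}.$$
The axes of these matrices are the lifts of the systoles to $\Hyp$, and each lift is the axis of exactly two elements of $\Sigma$, inverse to each other. We measure how far apart two elements are by the determinant of their difference, which satisfies
\begin{equation}\label{eq:det}
\det(A-B)=\det(AB^{-1}-I)=2-\tr(AB^{-1})\qquad\text{for all } A,B\in\SL_2(\R).
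\end{equation}

\begin{lemma}\label{lem:two}
If $A,B\in\Sigma$ are distinct and $|\det(A-B)|<\tau$, then $\det(A-B)=4$.
\end{lemma}

\begin{proof}
By \eqref{eq:det} and \eqref{eq:gap}, the trace of $AB^{-1}$ is $\pm2$, and we must exclude $+2$. In that case $AB^{-1}$ is parabolic, and after conjugating we may assume that $A=P^{\pm1}B$. Then $\tr A=\tr B\pm c$, where $c$ is the lower left entry of $B$. So $c=0$ and the hyperbolic element $B$ fixes the parabolic fixed point $\infty$, a contradiction.
\end{proof}

\begin{prop}\label{prop:three}
Among any three distinct elements of $\Sigma$, there are two whose difference has determinant at least $\tau$ in absolute value.
\end{prop}

\begin{proof}
Suppose that $A,B,C$ is a counterexample, and set $U=A-B$ and $V=A-C$. By Lemma \ref{lem:two}, $\det U=\det V=\det(U-V)=4$. As the determinant is a quadratic form,
$$\det(\lambda U+\mu V)=4(\lambda^2+\lambda\mu+\mu^2)>0\qquad\text{for all real }(\lambda,\mu)\neq(0,0).$$
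But we can choose $(\lambda,\mu)\neq(0,0)$ so that the lower left entry of $\lambda U+\mu V$ vanishes. This matrix is then triangular with trace zero, so its determinant is at most $0$.
\end{proof}

\begin{rmk}
The value $4$ does occur: it arises from two systoles which bound a pair of pants together with a cusp. These are the pairs behind the family $B(S)$ of \cite{FP}, and they are the reason for considering triples.
\end{rmk}

\section{Bounds on kissing numbers}\label{sec:kiss}

Set $s=\sinh(\ell/2)$ and define $\rho>0$ by
$$\sinh\rho=\frac{1}{2\cosh(\ell/4)},\qquad\text{so that}\qquad 4s^2\sinh^2\rho=\tau.$$
For $p\in\Hyp$, let $N(p)$ be the number of lifts of systoles at distance less than $\rho$ from $p$. We bound $N$ pointwise and then integrate it over $S$.

\subsection{Systoles near a point}

Every $A\in\Sigma$ can be written as
$$A=\cosh(\ell/2)\,I+s\begin{pmatrix}u&v+w\\ v-w&-u\end{pmatrix},$$
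and the condition $\det A=1$ reads $u^2+v^2-w^2=1$. So there are unique $r\in\R$ and $\varphi\in\R/2\pi\Z$ with
$$(u,v,w)=(\cosh r\sin\varphi,\ \cosh r\cos\varphi,\ \sinh r).$$
The distance from $i$ to the axis of $A$ is $|r|$. Indeed, conjugation by $\SO(2)$, the stabilizer of $i$, preserves $w$ and rotates $(u,v)$ through any desired angle, so it is enough to check this for $\varphi=0$. In that case the fixed points of $A$ are $\pm e^r$, and the axis is the semicircle $|z|=e^r$.

If $A,A'\in\Sigma$ have coordinates $(r,\varphi)$ and $(r',\varphi')$, then
\begin{equation}\label{eq:coords}
\begin{aligned}
\det(A-A')&=s^2\big((w-w')^2-(u-u')^2-(v-v')^2\big)\\
&=2s^2\big(\cosh r\cosh r'\cos(\varphi-\varphi')-\sinh r\sinh r'-1\big)\\
&=4s^2\sinh^2\frac{r-r'}{2}-4s^2\cosh r\cosh r'\sin^2\frac{\varphi-\varphi'}{2}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:local}
For every $p\in\Hyp$ we have $N(p)\leq\pi\coth\rho$.
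\end{lemma}

\begin{proof}
Conjugate so that $p=i$. To each of the $2N(p)$ elements of $\Sigma$ with $|r|<\rho$, assign the open arc of $\R/2\pi\Z$ with center $\varphi$ and length $2\tanh\rho$. If the arcs of $A$ and $A'$ meet, then
$$\sinh^2\frac{r-r'}{2}<\sinh^2\rho\qquad\text{and}\qquad\cosh r\cosh r'\sin^2\frac{\varphi-\varphi'}{2}<\cosh^2\rho\,\tanh^2\rho=\sinh^2\rho.$$
By \eqref{eq:coords}, $\det(A-A')$ is then a difference of two numbers in $[0,\tau)$, so $|\det(A-A')|<\tau$. Proposition \ref{prop:three} now shows that no point of the circle lies in three of the arcs. Adding up their lengths gives $2N(p)\cdot2\tanh\rho\leq2\cdot2\pi$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\gamma$ be a systole. The open $\rho$-neighborhood of a lift of $\gamma$, modulo the stabilizer of that lift in $\Gamma$, is a cylinder of area $\ell\int_{-\rho}^{\rho}\cosh t\,dt=2\ell\sinh\rho$. This cylinder maps to $S$ by a local isometry, which need not be injective. The point $\Gamma p$ has one preimage for each lift of $\gamma$ at distance less than $\rho$ from $p$. Summing over $\gamma$ and applying Lemma \ref{lem:local}, we get
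$$\kiss(S)\cdot2\ell\sinh\rho=\int_SN\leq\pi\coth\rho\cdot2\pi(2g-2+n).$$
By the definition of $\rho$, this says that
$$\kiss(S)\leq4\pi^2\cosh\rho\cdot(2g-2+n)\frac{\cosh^2(\ell/4)}{\ell}.$$
Finally $\sinh\rho\leq\frac12$, so $4\pi^2\cosh\rho\leq2\sqrt5\,\pi^2<45$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $g/\log(g+1)\geq1$. If $\ell\leq1$, the systoles are simple and pairwise disjoint by the collar lemma (see \cite[Chapter 4]{Buser}, or Remark \ref{rmk:collar} below). Then $\kiss(S)\leq3g-3+n$, which suffices.

Otherwise, by Theorem \ref{thm:length}, $\ell$ lies in $[1,L]$, where
$$L=4\arcsinh(\pi\sqrt g)\geq4\log(2\pi\sqrt g)\geq2\log(g+1).$$
The function $f(t)=\cosh^2(t/4)/t$ is convex for $t>0$, being the sum of $1/t$ and a power series with nonnegative coefficients. Therefore
$$f(\ell)\leq\max\{f(1),f(L)\}\leq\max\left\{2,\ \frac{1+\pi^2g}{2\log(g+1)}\right\}\leq\frac{11}{2}\,\frac{g}{\log(g+1)}.$$
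As $2g-2+n\leq2(g+n)$, Theorem \ref{thm:count} gives $\kiss(S)\leq495\,(g+n)\,g/\log(g+1)$.
\end{proof}

\begin{rmk}\label{rmk:collar}
The part of the collar lemma used above also follows from \eqref{eq:gap}, by the classical commutator computation. Suppose that the axes of $A,B\in\Sigma$ cross, and move the crossing point to $i$. Both matrices then have $r=0$, and the difference $\theta$ of their $\varphi$-coordinates satisfies $\sin\theta\neq0$ because $B\neq A^{\pm1}$. Multiplying out gives $AB-BA=2s^2\sin\theta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so by \eqref{eq:det}
$$\tr(ABA^{-1}B^{-1})=2-4s^4\sin^2\theta.$$
If $\ell\leq1$, then $s<1$ and this trace lies in $(-2,2)$, contradicting \eqref{eq:gap}. So distinct lifts of systoles are disjoint, which means that the systoles are simple and pairwise disjoint.
\end{rmk}

\end{document}
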